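\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}[lemm]{Remark}

\title[A smooth Kac formula and finiteness of Gibbs measures]
{A smooth Kac formula and the finiteness of Gibbs measures in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pit and Schapira characterized the finiteness of Gibbs measures on negatively curved orbifolds by positive recurrence, expressed either with periodic orbits or with elements of the fundamental group. We give a short proof of both criteria, for all H\"older potentials and all reference sets. Returns to a set are measured by the integral of a Lipschitz bump function. Kac's formula then becomes a change of variables, and the usual distortion estimate replaces the geometric analysis of excursions. The argument also gives a two-sided estimate of the total mass, and removes the mixing hypothesis from their third criterion.
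\end{abstract}

\maketitle

\section*{Introduction}

On a compact negatively curved manifold, every H\"older potential selects an invariant probability measure of the geodesic flow, its \emph{Gibbs measure}. Without compactness, the Patterson--Sullivan construction still produces an invariant Radon measure \cite{PPS}, but its mass may be infinite. The existence of an equilibrium state and the asymptotics of orbit counting both depend on which case occurs \cite{Rob,PPS}.

For geometrically finite manifolds, the two cases were distinguished by Dal'bo, Otal and Peign\'e \cite{DOP} for the zero potential, and by Coud\`ene \cite{Cou} in general. For countable Markov shifts, they are distinguished by Sarig's positive recurrence \cite{Sa99,Sa01}. Pit and Schapira \cite{PS} carried this notion over to geodesic flows and solved the problem for every nonelementary group. The group-theoretic form of their theorem was later proved on Gromov hyperbolic spaces, for the zero potential and a suitable compact set, by Coulon, Dougall, Schapira and Tapie \cite[Theorem 4.16]{CDST}. Wen \cite{Wen} extended its sufficiency half to Gromov--Patterson--Sullivan systems, following the method of \cite{PS}.

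That method applies Kac's lemma to a discretized return time, and compares the level sets of this time with products of shadows. The comparison is long because visits to a set are unstable: a very small displacement of a geodesic can create or destroy many of them. Our aim is to avoid it. We measure visits by the integral of a Lipschitz function $\phi$. Since $\phi$ is one more H\"older potential, its integral along a segment changes by a bounded amount when the endpoints do. Moreover, Kac's lemma takes the form of an identity (Lemma \ref{lem:kac}) from which necessity and sufficiency are read at the same time.

We now state the results. Let $X$ be a Hadamard manifold with pinched negative curvature, $\Gamma$ a nonelementary discrete group of isometries, possibly with torsion, and $M=\Gamma\backslash X$. Write $(g^t)$ for the geodesic flow, $\pi$ for the base point map, and $\wt\Omega\subset T^1X$ for the lift of the nonwandering set. Throughout, $F:T^1M\to\mathbb R$ is a H\"older potential with finite pressure $P(F)$, and $m_F$ is its Gibbs measure.

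Call $\W\subset T^1X$ \emph{admissible} if it is open, relatively compact and meets $\wt\Omega$. Call $W\subset X$ admissible if $T^1W$ is. Subsets of $T^1M$ or $M$ are represented by such lifts, which are fixed but arbitrary (see Remark \ref{rem:count}). Let $\Per$ be the set of periodic orbits, iterates included, and $\Per'$ the set of primitive ones. For $p\in\Per$, let $l(p)$ be its length and $n_\W(p)$ the number of its lifts to $T^1X$ that meet $\W$. Put $n_W=n_{T^1W}$. Definitions \ref{def:rec}--\ref{def:group} and Theorems \ref{thm:erg}--\ref{thm:group} are those of \cite{PS}.

\begin{defi}[Recurrence]\label{def:rec}
The potential $F$ is \emph{recurrent} if, for some admissible $\W$,
\[ \sum_{p\in\Per} n_\W(p)\,e^{\int_p(F-P(F))}=+\infty . \]
\end{defi}

\begin{theo}[Ergodicity criterion]\label{thm:erg}
The measure $m_F$ is ergodic and conservative if and only if $F$ is recurrent. The series then diverges for every admissible $\W$.
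\end{theo}

\begin{defi}[Positive recurrence of periodic orbits]\label{def:per}
The potential $F$ is \emph{positive recurrent} for an admissible $W\subset X$ and $N\ge1$ if it is recurrent and
\[ \sum_{p\in\Per',\ 1\le n_W(p)\le N} l(p)\,e^{\int_p(F-P(F))}<+\infty . \]
\end{defi}

The main theorem is the following.

\begin{theo}[First finiteness criterion]\label{thm:per}
Let $W\subset X$ be admissible. There is a constant $K_W$, independent of $F$, with the following properties.
\begin{enumerate}
\item[$(i)$] If $F$ is positive recurrent for $W$ and some $N\ge K_W$, then $m_F$ is finite.
\item[$(ii)$] If $m_F$ is finite, then $F$ is positive recurrent for $W$ and every $N\ge1$.
\end{enumerate}
\end{theo}

The constant $K_W$ depends only on $\diam W$ and on the geometry of $M$, marked by one ball contained in $W$ and centred on $\pi(\wt\Omega)$. The constant produced in \cite{PS} likewise involves a base point in $W$ and an inner margin of $W$.

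For the second criterion, let $\Gamma_W$ be the set of $\gamma\in\Gamma$ for which there exist $y,y'\in W$ such that, for all $h\in\Gamma$,
\[ [y,\gamma y']\cap hW\ne\emptyset\ \Longrightarrow\ h\ov W\cap(\ov W\cup\gamma\ov W)\ne\emptyset . \]

\begin{defi}[Positive recurrence of the group]\label{def:group}
The pair $(\Gamma,F)$ is \emph{positive recurrent} for $W$ if $F$ is recurrent and, for some $x\in X$,
\[ \sum_{\gamma\in\Gamma_W} d(x,\gamma x)\,e^{\int_x^{\gamma x}(F-P(F))}<+\infty . \]
\end{defi}

\begin{theo}[Second finiteness criterion]\label{thm:group}
Let $W\subset X$ be admissible.
\begin{enumerate}
\item[$(i)$] If $(\Gamma,F)$ is positive recurrent for $W$, then $m_F$ is finite.
\item[$(ii)$] If $m_F$ is finite, then $(\Gamma,F)$ is positive recurrent for $W$.
\end{enumerate}
\end{theo}

We deduce both criteria from one estimate. Given $o\in\pi(\wt\Omega)$, a \emph{bump function} is a compactly supported Lipschitz function $\psi:X\to[0,\infty)$ with $\psi(o)>0$. Put $\phi=\sum_{h\in\Gamma}\psi\circ h$ and
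\[ S(N)=\sum_{\gamma\in\Gamma,\ \int_o^{\gamma o}\phi\,\le N}\bigl(1+d(o,\gamma o)\bigr)\,e^{\int_o^{\gamma o}(F-P(F))} . \]

\begin{theo}[Mass estimate]\label{thm:mass}
For every bump function there is $N_0$, independent of $F$, such that if $F$ is recurrent, then for some $C>0$ and all $N\ge N_0$,
\[ C^{-1}N^2\,m_F(T^1M)\ \le\ S(N)\ \le\ C\,N^2\,m_F(T^1M) . \]
In particular, $S(N)$ and $m_F$ are finite or infinite together.
\end{theo}

The same computation yields the third criterion of \cite{PS}. It is proved there by equidistribution, under the hypothesis that the flow is topologically mixing. We do not need this hypothesis.

\begin{theo}[Third finiteness criterion]\label{thm:third}
Let $\W$ be admissible. Then $m_F$ is finite if and only if there exist $c,C>0$ such that, for all large $t$,
\[ C^{-1}\le\sum_{p\in\Per,\ t-c<l(p)\le t} n_\W(p)\,e^{\int_p(F-P(F))}\le C . \]
\end{theo}

The plan of combining Kac's lemma \cite{Kac} with estimates of shadows is that of \cite{PS}. So are, in substance, the proof of Theorem \ref{thm:erg}, the idea of cutting a segment at its visits to $\Gamma W$, and the treatment of iterated orbits. Lemma \ref{lem:aligned} is a form of \cite[Lemma 2.6]{PS}, of Margulis's counting in cones, and of the proximality lemma of \cite{AMS}. Lemma \ref{lem:kac} is Kac's formula for a time-changed flow, of which many relatives are known \cite{Var,Mar}. Our contribution is to use it with a Lipschitz clock, and to deduce the criteria from Theorem \ref{thm:mass}. No result of \cite{PS} is assumed.

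Section \ref{sec:prelim} lists the standard facts that we use and proves the only geometric lemma. Section \ref{sec:returns} concerns returns of periodic orbits. Theorems \ref{thm:erg}, \ref{thm:mass}, \ref{thm:group} and \ref{thm:per} are proved, in this order, in Sections \ref{sec:erg} to \ref{sec:per}. Section \ref{sec:third}, which the main theorem does not need, proves Theorem \ref{thm:third}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The geodesic flow}

Let $\ov X=X\cup\partial X$, and let $\Lambda$ be the limit set of $\Gamma$. Oriented geodesic lines are identified with pairs of distinct points of $\partial X$. A vector $v$ lies in $\wt\Omega$ when both its endpoints $v_\pm$ lie in $\Lambda$. The following facts are classical.
\begin{enumerate}
\item[(G1)] Every orbit of $\Gamma$ in $\Lambda$ is dense in $\Lambda$.
\item[(G2)] If $o\in X$, $\gamma_no\to\xi\in\partial X$ and $\gamma_n^{-1}o\to\eta\in\partial X$, then $\gamma_n\to\xi$ uniformly on compact subsets of $\ov X\setminus\{\eta\}$.
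\item[(G3)] If $\V$ is a neighbourhood of $v\in T^1X$, then every geodesic from a point of $\ov X$ close enough to $v_-$ to a point of $\ov X$ close enough to $v_+$ has a tangent vector in $\V$.
\end{enumerate}

\subsection{Gibbs measures}

We identify $F$ with its lift to $T^1X$. As in \cite{PPS}, H\"older means uniformly H\"older on pairs of vectors at distance at most $1$. The pressure enters as the critical exponent of $\sum_\gamma e^{\int_o^{\gamma o}(F-s)}$. Adding a constant to $F$ does not change $m=m_F$, so we assume from now on that $P(F)=0$. For a base point $o\in X$, put
\[ |\gamma|=d(o,\gamma o),\qquad w(\gamma)=e^{\int_o^{\gamma o}F},\qquad \hat w(\gamma)=(1+|\gamma|)\,w(\gamma) . \]
The letter $C$ stands for positive constants, which may depend on $F$ and on the sets and functions chosen, but not on $\gamma$ or $p$. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$. We use four facts from \cite{PPS}.
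\begin{enumerate}
\item[(T1)] \emph{Distortion} \cite[Lemma 3.2]{PPS}. For every $\Gamma$-invariant H\"older function $H$ on $T^1X$ and every $R>0$, the difference $\int_x^yH-\int_o^{\gamma o}H$ is bounded, uniformly over $\gamma\in\Gamma$, $x\in\ov B(o,R)$ and $y\in\ov B(\gamma o,R)$.
\item[(T2)] \emph{Product structure} \cite[Chapter 3]{PPS}. The lift of $m$ is $d\wt m=d\nu\,dt$, where $dt$ is arc length on lines and $d\nu=\rho\,d\mu^-d\mu^+$. Here $\mu^\pm$ are finite measures with support $\Lambda$, and $\rho$ is a positive continuous function on the space of lines. For $f\ge0$ one has $\int f\,d\wt m=\int\sum_{h\in\Gamma}f\circ h\,dm$.
\item[(T3)] \emph{Conformality} \cite[Lemma 3.4(2) and Section 3.6]{PPS}. Fix $R>0$. If $E\subset\partial X$ is a Borel set and every ray from $\gamma^{-1}o$ to $E$ meets $\ov B(o,R)$, then $\mu^+(\gamma E)\asymp w(\gamma)\,\mu^+(E)$, with constants independent of $E$.
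\item[(T4)] \emph{Hopf--Tsuji--Sullivan dichotomy} \cite[Theorem 5.4]{PPS}. If $\sum_\gamma w(\gamma)=\infty$, then $m$ is ergodic and conservative. Otherwise it is totally dissipative.
\end{enumerate}
For (T3), recall that $\mu^+(\gamma E)=\int_E\exp\lim_{z\to\eta}\bigl(\int_{\gamma^{-1}o}^zF-\int_o^zF\bigr)d\mu^+(\eta)$. The cited lemma says that the limit is $\int_{\gamma^{-1}o}^oF$ up to a bounded error.

The lines meeting a given closed ball form a compact set, on which $\rho\asymp1$. By (T1), the series of Definition \ref{def:group} converges if and only if $\sum_{\gamma\in\Gamma_W}\hat w(\gamma)$ does, whatever $x$ and $o$ are. We may therefore choose $o$ freely.

\subsection{Aligned isometries}\label{sec:choices}

Each proof below starts from a vector $v_0\in\wt\Omega$ with base point $o$, a bump function $\psi$, and a neighbourhood $\V$ of $v_0$ (arbitrary unless specified). We attach to them some objects that do not involve $F$.

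Take $0<2r<R$ such that $\psi>0$ on $\ov B(o,2r)$ and $\psi=0$ outside $B(o,R)$. Put
\[ \kappa=\#\{h\in\Gamma:|h|\le2R\},\qquad \theta=2R\max\psi . \]
The integral of $\psi$ along any geodesic is at most $\theta$. Shrink $\V$ so that $\V\subset T^1B(o,r)$. By (G3), the endpoints of $v_0$ have open neighbourhoods $U_-,U_+\subset\ov X$ such that $\ov{U_-}$, $\ov{U_+}$ and $\ov B(o,3R)$ are pairwise disjoint, and every geodesic from $\ov{U_-}$ to $\ov{U_+}$ has a tangent vector in $\V$. The set of \emph{aligned} isometries is
\[ \Gamma_0=\{\gamma\in\Gamma:\gamma(\ov X\setminus U_-)\subset U_+\} . \]

\begin{lemm}\label{lem:aligned}
\begin{enumerate}
\item[(a)] There is a finite set $G\subset\Gamma$ with $\Gamma=G\,\Gamma_0\,G$.
\item[(b)] Every $\gamma\in\Gamma_0$ is hyperbolic, its axis meets $\V$, and $|\gamma|>3R$.
\item[(c)] If $\gamma\in\Gamma_0$, every line from $U_-$ to $\gamma U_+$ meets $B(o,r)$ and later $B(\gamma o,r)$.
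\end{enumerate}
\end{lemm}

\begin{proof}
(a) Exhaust $\Gamma$ by increasing finite sets $G_n$. Suppose that each $G_n\Gamma_0G_n$ has infinite complement, and pick distinct $\gamma_n\notin G_n\Gamma_0G_n$. Along a subsequence, $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$, with $\xi,\eta\in\Lambda$. By (G1), there are $h,h'\in\Gamma$ with $h\xi\in U_+$ and $h'\eta\in U_-$. By (G2), $h\gamma_nh'^{-1}\to h\xi$ uniformly on $\ov X\setminus U_-$. So $h\gamma_nh'^{-1}\in\Gamma_0$ for large $n$, a contradiction. Hence some $G_n\Gamma_0G_n$ has finite complement. In particular $\Gamma_0\ne\emptyset$, and adding finitely many elements to $G_n$ gives $G$.

(b) An aligned $\gamma$ also satisfies $\gamma^{-1}(\ov X\setminus U_+)\subset U_-$. Thus $\gamma$ maps $U_+\cup B(o,R)$ into $U_+$, and $\gamma^{-1}$ maps $U_-\cup B(o,R)$ into $U_-$. It follows that $\gamma^no\in U_+$ and $\gamma^{-n}o\in U_-$ for all $n\ge1$. So $|\gamma|>3R$, and $\gamma$ is neither of finite order nor parabolic. Its axis goes from $\ov{U_-}$ to $\ov{U_+}$, and therefore meets $\V$.

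(c) The image of such a line under $\gamma^{-1}$ goes from $U_-$ to $U_+$. So the line contains a point $y\in B(\gamma o,r)\subset U_+$. The part of the line before $y$ goes from $U_-$ to $U_+$, and so meets $B(o,r)$.
\end{proof}

\subsection{Comparison of weights}

A ball of radius $1$ meets a bounded number of translates of $B(o,R)$. Hence $\phi=\sum_h\psi\circ h$ is Lipschitz. We view $\psi$ and $\phi$ as functions of unit vectors through $\pi$, and put $\Phi(\gamma)=\int_o^{\gamma o}\phi$.

Let $R'$ be the largest of $R$ and the numbers $|h|$, $h\in G$. Apply (T1) to $\phi$ and to $F$. We obtain $L\ge2R'$, \emph{independent of $F$}, such that whenever $d(x,o)\le R'$ and $d(y,\gamma o)\le R'$,
\begin{equation}\label{eq:dist}
\bigl|d(x,y)-|\gamma|\bigr|\le L,\qquad \Bigl|\int_x^y\phi-\Phi(\gamma)\Bigr|\le L,\qquad e^{\int_x^yF}\asymp w(\gamma).
\end{equation}

For each $\gamma\in\Gamma$, choose a decomposition $\gamma=h\gamma_0h'$ with $h,h'\in G$ and $\gamma_0\in\Gamma_0$. The map $\gamma\mapsto\gamma_0$ is at most $(\#G)^2$-to-one. By \eqref{eq:dist} for the segment $[h^{-1}o,\gamma_0h'o]$, it changes $|\cdot|$ and $\Phi$ by at most $L$, and $w$ and $\hat w$ by bounded factors. Therefore, with $C$ independent of $N$,
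\begin{equation}\label{eq:reduce}
\sum_{\gamma\in\Gamma}w(\gamma)\le C\sum_{\gamma\in\Gamma_0}w(\gamma),\qquad
S(N)=\sum_{\Phi(\gamma)\le N}\hat w(\gamma)\le C\sum_{\gamma\in\Gamma_0,\ \Phi(\gamma)\le N+L}\hat w(\gamma).
\end{equation}

\section{Returns of a periodic orbit}\label{sec:returns}

An element $p\in\Per$ is a closed flow line of $T^1M$ run through $k(p)\ge1$ times. It is primitive when $k(p)=1$. A hyperbolic $\gamma\in\Gamma$ has an oriented axis $A_\gamma\subset T^1X$, which covers a periodic orbit $p_\gamma$ whose length is the translation length of $\gamma$. If $A_\gamma$ meets $T^1B(o,R)$, at a vector based at $x$, then \eqref{eq:dist} for $[x,\gamma x]$ gives
\begin{equation}\label{eq:axis}
\bigl|l(p_\gamma)-|\gamma|\bigr|\le L,\qquad \Bigl|\int_{p_\gamma}\phi-\Phi(\gamma)\Bigr|\le L,\qquad e^{\int_{p_\gamma}F}\asymp w(\gamma).
\end{equation}

For a lift $A$ of $p$, let $e(A)$ be the number of elements of $\Gamma$ fixing $A$ pointwise. It equals $1$ in the torsion-free case, and is at most $\kappa$ when $A$ meets $T^1B(o,R)$. Exactly $e(A)$ hyperbolic elements $\gamma$ satisfy $A_\gamma=A$ and $p_\gamma=p$. So for $\W\subset T^1B(o,R)$,
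\begin{equation}\label{eq:count}
n_\W(p)\le\#\{\gamma:\ p_\gamma=p,\ A_\gamma\cap\W\ne\emptyset\}\le\kappa\,n_\W(p).
\end{equation}
Take a half-open arc of length $l(p)/k(p)$ on one lift of $p$. Its translates under $\Gamma$ cover each lift $A$ exactly $e(A)$ times, whence
\begin{equation}\label{eq:clock}
\int_p\phi=k(p)\sum_{A\text{ lift of }p}e(A)\int_A\psi .
\end{equation}

\begin{rema}\label{rem:count}
In \cite{PS} one counts the conjugates of a given $\gamma$ whose axis meets $\W$. This number lies between the two bounds of \eqref{eq:count}. Also, of two open relatively compact lifts of a subset of $T^1M$, each is covered by finitely many translates of the other. So these choices change $n_\W$ by a bounded factor, and affect only the value of $K_W$.

The lift must however be fixed, as it is in \cite{GST}. The definition in \cite{PS} takes an infimum over all lifts, which is then used as a quantity comparable to the count for a fixed lift. That infimum cannot be meant literally. If $M$ is a closed hyperbolic surface, take an open relatively compact lift of $T^1M$ containing a full period of one lift of $p$, and delete from it all the other lifts of $p$. This shows that the infimum is $1$ for every $p$, and Theorem \ref{thm:per}$(ii)$ would contradict the prime geodesic theorem.
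\end{rema}

\section{Recurrence and ergodicity}\label{sec:erg}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $\W$ be admissible. Choose $v_0\in\W\cap\wt\Omega$, $\V\subset\W$ and $\psi=d(\cdot,X\setminus\pi(\W))$, so that $\W\subset T^1B(o,R)$. By \eqref{eq:axis} and \eqref{eq:count},
\[ \sum_{p\in\Per}n_\W(p)\,e^{\int_pF}\asymp\sum_{\gamma\text{ hyperbolic},\ A_\gamma\cap\W\ne\emptyset}w(\gamma) . \]
The index set on the right contains $\Gamma_0$. By \eqref{eq:reduce}, the sum is thus comparable to $\sum_{\gamma\in\Gamma}w(\gamma)$, and (T4) concludes.
\end{proof}

A finite invariant measure is conservative. So if $m$ is finite, then $F$ is recurrent, by (T4) and Theorem \ref{thm:erg}. In all that concerns Theorems \ref{thm:per} and \ref{thm:group}, we may therefore assume that $F$ is recurrent.

\section{The total mass of a Gibbs measure}\label{sec:mass}

\subsection{A smooth Kac formula}

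\begin{lemm}\label{lem:kac}
If $m$ is ergodic and conservative, then for every $N>0$,
\[ \int_{T^1M}\int_0^\infty t\,\phi(v)\,\phi(g^tv)\,\one\Bigl\{\int_0^t\phi(g^sv)\,ds\le N\Bigr\}\,dt\,dm(v)=\frac{N^2}{2}\,m(T^1M). \]
\end{lemm}

\begin{proof}
Write $t=\int_0^tda$, and put $b=t-a$ and $u=g^av$. By Tonelli's theorem and the invariance of $m$, the left side equals
\[ \int_{T^1M}\int_0^\infty\!\!\int_0^\infty x_u'(a)\,y_u'(b)\,\one\{x_u(a)+y_u(b)\le N\}\,da\,db\,dm(u), \]
where $x_u(a)=\int_0^a\phi(g^{-s}u)\,ds$ and $y_u(b)=\int_0^b\phi(g^su)\,ds$. We have $\int\phi\,dm>0$, because $v_0$ is in the support of $\wt m$. Since $m$ is ergodic and conservative, for almost every $u$ the nondecreasing $C^1$ functions $x_u,y_u$ map $[0,\infty)$ onto itself. The inner double integral is then the area of the triangle $\{x,y\ge0,\ x+y\le N\}$.
\end{proof}

\subsection{Unfolding}

For $\gamma\in\Gamma$, define a measure on $T^1X\times(0,\infty)$ by
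\[ d\lambda_\gamma(v,t)=\psi(v)\,\psi(\gamma^{-1}g^tv)\,d\wt m(v)\,dt . \]
By (T2) and the definition of $\phi$, for every Borel function $f\ge0$ on $T^1M\times(0,\infty)$,
\begin{equation}\label{eq:unfold}
\int_{T^1M}\int_0^\infty f(v,t)\,\phi(v)\,\phi(g^tv)\,dt\,dm(v)=\sum_{\gamma\in\Gamma}\int f\,d\lambda_\gamma .
\end{equation}
The measure $\lambda_\gamma$ is carried by segments from $B(o,R)$ to $B(\gamma o,R)$. So by \eqref{eq:dist}, $\lambda_\gamma$-almost everywhere,
\begin{equation}\label{eq:support}
\bigl|t-|\gamma|\bigr|\le2R,\qquad \Bigl|\int_0^t\phi(g^sv)\,ds-\Phi(\gamma)\Bigr|\le L .
\end{equation}

\begin{lemm}\label{lem:lambda}
The total mass $\|\lambda_\gamma\|$ is at most $Cw(\gamma)$ for all $\gamma\in\Gamma$, and at least $C^{-1}w(\gamma)$ for all $\gamma\in\Gamma_0$.
\end{lemm}

\begin{proof}
Parametrizing each line $\sigma$ by arc length, we have
\[ \|\lambda_\gamma\|=\int\Bigl(\iint_{s<t}\psi(\sigma(s))\,\psi(\gamma^{-1}\sigma(t))\,ds\,dt\Bigr)d\nu(\sigma). \]
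The inner integral is at most $\theta^2$, and vanishes unless $\sigma$ meets $B(o,R)$ and later $B(\gamma o,R)$. For such a line $\rho\asymp1$, and by convexity the ray from $o$ to its positive endpoint meets $\ov B(\gamma o,2R)$. By (T3), these endpoints lie in a set of $\mu^+$-measure at most $Cw(\gamma)$. This proves the upper bound.

Let $\gamma\in\Gamma_0$, and let $\sigma$ go from $U_-$ to $\gamma U_+$. By Lemma \ref{lem:aligned}(c), $\sigma$ spends a time at least $2r$ in $B(o,2r)$ and later a time at least $2r$ in the disjoint ball $B(\gamma o,2r)$. The inner integral is thus bounded below, and again $\rho\asymp1$. Since $\gamma^{-1}o\in U_-$, every ray from $\gamma^{-1}o$ to $U_+$ meets $B(o,r)$. So (T3) gives
\[ \|\lambda_\gamma\|\ge C^{-1}\mu^-(U_-)\,\mu^+(\gamma U_+)\ge C^{-1}\mu^-(U_-)\,\mu^+(U_+)\,w(\gamma). \]
Finally $\mu^\pm(U_\pm)>0$, because the open sets $U_\pm$ meet $\Lambda$.
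\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}

By Theorem \ref{thm:erg}, Lemma \ref{lem:kac} and \eqref{eq:unfold},
\[ \frac{N^2}{2}\,m(T^1M)=\sum_{\gamma\in\Gamma}\int t\,\one\Bigl\{\int_0^t\phi(g^sv)\,ds\le N\Bigr\}\,d\lambda_\gamma(v,t). \]
We estimate each term by \eqref{eq:support} and Lemma \ref{lem:lambda}. It vanishes if $\Phi(\gamma)>N+L$, and is always at most $C\hat w(\gamma)$. If $\gamma\in\Gamma_0$ and $\Phi(\gamma)\le N-L$, the indicator equals $1$ and $t\ge|\gamma|/3>R$, so the term is at least $C^{-1}\hat w(\gamma)$. Together with \eqref{eq:reduce}, this gives
\[ C^{-1}S(N-2L)\le N^2\,m(T^1M)\le C\,S(N+L) \]
for all $N>0$, with $C$ independent of $N$. The theorem follows, with $N_0=2L$.\qed

\section{Positive recurrence in the universal cover}\label{sec:group}

We prove Theorem \ref{thm:group}. Choose $v_0\in\wt\Omega$ with $o\in W$. The bump functions used in this section and the next are positive on $W$, so that $W\subset B(o,R)$.

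\subsection{Finiteness implies positive recurrence}

Take $\psi=d(\cdot,X\setminus W)$. If $\gamma\in\Gamma_W$, the segment $[y,\gamma y']$ in the definition of $\Gamma_W$ meets $hW$ for at most $2\kappa$ elements $h$. So $\int_y^{\gamma y'}\phi\le2\kappa\theta$, and $\Phi(\gamma)\le2\kappa\theta+L$ by \eqref{eq:dist}. Therefore $\sum_{\gamma\in\Gamma_W}\hat w(\gamma)\le S(2\kappa\theta+L)$, which is finite by Theorem \ref{thm:mass} when $m$ is finite.\qed

\subsection{Positive recurrence implies finiteness}

Take $\psi=\max(0,2-d(\cdot,W))$, so that $\phi\ge1$ within distance $1$ of $\Gamma W$. The action being proper, there is $\varepsilon\in(0,1]$ such that $d(W,hW)\ge\varepsilon$ whenever $\ov W\cap h\ov W=\emptyset$.

Let $|\gamma|\ge\varepsilon$. Consider the subdivisions $o=z_0,z_1,\dots,z_k=\gamma o$ of $[o,\gamma o]$ such that
\[ d(z_{i-1},z_i)\ge\varepsilon,\qquad z_i\in h_iW\ \text{ for some } h_i\in\Gamma,\qquad h_0=\mathrm{id},\quad h_k=\gamma . \]
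There is one with $k=1$. Each piece contributes at least $\varepsilon$ to $\Phi(\gamma)$, so $k\le\Phi(\gamma)/\varepsilon$. Take $k$ maximal. Then $\gamma_i=h_{i-1}^{-1}h_i$ belongs to $\Gamma_W$. Indeed, if a point of $[z_{i-1},z_i]$ lay in some $hW$ with $h\ov W$ disjoint from $h_{i-1}\ov W$ and $h_i\ov W$, we could add it to the subdivision.

Now $\gamma=\gamma_1\cdots\gamma_k$, so $1+|\gamma|\le\prod_i(1+|\gamma_i|)$. By \eqref{eq:dist} on each piece, $w(\gamma)\le\prod_iCw(\gamma_i)$. Hence
\[ S(N_0)\le\sum_{|\gamma|<\varepsilon}\hat w(\gamma)+\sum_{1\le k\le N_0/\varepsilon}\Bigl(C\sum_{\gamma\in\Gamma_W}\hat w(\gamma)\Bigr)^k . \]
If $(\Gamma,F)$ is positive recurrent for $W$, this is finite, and so is $m$ by Theorem \ref{thm:mass}.\qed

\section{Positive recurrence of periodic orbits}\label{sec:per}

We prove Theorem \ref{thm:per}. Choose $v_0\in\wt\Omega$ and $r_0>0$ with $B(o,r_0)\subset W$.

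\subsection{Finiteness implies positive recurrence}

Take $\psi=d(\cdot,X\setminus W)$. Let $p\in\Per'$ satisfy $1\le n_W(p)\le N$. By \eqref{eq:clock}, $\int_p\phi\le\kappa\theta N$. Choose $\gamma$ with $p_\gamma=p$ whose axis meets $T^1W$. By \eqref{eq:axis}, $\Phi(\gamma)\le\kappa\theta N+L$ and $l(p)e^{\int_pF}\le C\hat w(\gamma)$. Distinct orbits give distinct elements. So the series of Definition \ref{def:per} is at most $C\,S(\kappa\theta N+L)$, which is finite by Theorem \ref{thm:mass} when $m$ is finite.\qed

\subsection{Positive recurrence implies finiteness}

Take $\psi=\max(0,\diam W+2-d(o,\cdot))$ and $\V=T^1B(o,r_0)$, and set
\[ K_W=K=4L . \]
This constant depends only on $\diam W$, on the ball $B(o,r_0)$ and on the action of $\Gamma$ on $X$. Since $\psi\ge1$ within distance $1$ of $W$, formula \eqref{eq:clock} gives $k(p)\,n_W(p)\le\int_p\phi$ for all $p\in\Per$. Our hypothesis implies that
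\[ T=\sum_{q\in\Per',\ 1\le n_W(q)\le K}l(q)\,e^{\int_qF}<+\infty . \]
By Theorem \ref{thm:mass} with $N_0=2L$, and by \eqref{eq:reduce}, it suffices to show that $\hat w$ is summable over the elements $\gamma\in\Gamma_0$ with $\Phi(\gamma)\le3L$.

Such a $\gamma$ is hyperbolic and its axis meets $\V\subset T^1W$. By \eqref{eq:axis}, $\int_{p_\gamma}\phi\le K$. Hence $p_\gamma$ is the $k$-th iterate of some $q\in\Per'$, with $k\le K$ and $1\le n_W(q)\le K$. By \eqref{eq:count}, each $q$ arises from at most $\kappa K^2$ elements $\gamma$.

The axis meets $T^1B(o,r)$, so $k\,l(q)\ge|\gamma|-2r\ge|\gamma|/3>R$. In particular $e^{\int_qF}\le T/l(q)\le KT/R$. Using \eqref{eq:axis} once more,
\[ \hat w(\gamma)\le C\,k\,l(q)\,e^{k\int_qF}\le C\,K\max(1,KT/R)^{K}\;l(q)\,e^{\int_qF} . \]
The sum over these $\gamma$ is therefore at most a constant times $T$.\qed

\section{Application: the third criterion without mixing}\label{sec:third}

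For $F=0$, the link between finiteness and purely exponential orbit growth goes back to Roblin \cite{Rob}. Here we obtain it from the mean ergodic theorem, as in Khintchine's recurrence theorem.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Make the choices of Section \ref{sec:erg}. For an interval $J=(a,b]$, put $J^+=(a-3L,b+3L]$ and
\[ Z(J)=\sum_{l(p)\in J}n_\W(p)\,e^{\int_pF},\qquad I(J)=\int_{J\cap(0,\infty)}\int_{T^1M}\phi(v)\,\phi(g^tv)\,dm(v)\,dt . \]
By \eqref{eq:axis} and \eqref{eq:count} for $Z$, and by \eqref{eq:unfold}, \eqref{eq:support} and Lemma \ref{lem:lambda} for $I$, both quantities are at most $C\sum w(\gamma)$, summed over the $\gamma$ with $|\gamma|\in(a-L,b+L]$. Using $\gamma\mapsto\gamma_0$, this is at most $C\sum w(\gamma)$, summed over the $\gamma\in\Gamma_0$ with $|\gamma|\in(a-2L,b+2L]$. The same estimates bound the last sum by $CZ(J^+)$ and by $CI(J^+)$. Thus, with $C$ independent of $J$,
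\begin{equation}\label{eq:ZI}
Z(J)\le C\,I(J^+),\qquad I(J)\le C\,Z(J^+).
\end{equation}
The function $\phi$ is in $L^2(m)$, and $I(J)\le|J|\,\|\phi\|_2^2$. Let $\bar\phi$ be its orthogonal projection on the invariant functions. By von Neumann's theorem, $I(J)/|J|\to\|\bar\phi\|_2^2$ as $|J|\to\infty$, uniformly over $J\subset(0,\infty)$.

If $m$ is finite, then $\int\bar\phi\,dm=\int\phi\,dm>0$. So for $c$ large, \eqref{eq:ZI} bounds $Z((t-c,t])$ away from $0$ and $\infty$, uniformly in $t\ge c$.

Conversely, the lower bound in the theorem gives $\liminf_{t\to\infty}Z((0,t])/t>0$. Then $F$ is recurrent, so $m$ is ergodic, and $\bar\phi\ne0$ by \eqref{eq:ZI}. Thus $\bar\phi$ is a nonzero constant in $L^2(m)$, and $m$ is finite.
\end{proof}

\end{document}
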